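\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newtheorem{observation}{Observation}
\newtheorem{new-claim}{Claim}
\newcommand{\vote}{\mathsf{vote}}
\newcommand{\mar}{\mathsf{margin}}
\newcommand{\NP}{\mathsf{NP}}

\begin{document}
\title{Popular Matchings under a Two-Thirds Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Each of the $n$ vertices of a graph ranks its neighbors, and two matchings are compared by letting the vertices vote. A matching that never loses such a vote is called {\em popular}. There may be no popular matching, and deciding whether there is one is $\NP$-complete even in complete graphs. We determine by how much the majority rule has to be relaxed for a winner to exist. Every instance has a matching, computable in polynomial time, that loses no vote by more than $n/3$ and to which no other matching is preferred by more than $2n/3$ vertices. Both bounds are attained in complete graphs. The second one closes the gap between $2/3$ and $5/6$ left open by Aziz, Cs\'aji, and Cseh. More precisely, the margin of defeat is at most the number of vertex-disjoint odd cycles, which extends G\"ardenfors' theorem from bipartite graphs to all graphs. For every $\rho<1/3$, deciding whether a margin of $\rho n$ can be achieved is $\NP$-complete.
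\end{abstract}

\section{Introduction}
\label{sec:intro}

A {\em roommates instance} is a graph $G=(V,E)$ on $n$ vertices in which every vertex orders its neighbors strictly. A vertex compares two matchings by the partners that it receives in them, and it regards being unmatched as the worst outcome. For matchings $M$ and $N$, we write $\phi(N,M)$ for the number of vertices that prefer $N$ to $M$. The matching $M$ is {\em popular} if $\phi(N,M)\le\phi(M,N)$ for all $N$.

G\"ardenfors~\cite{Gar75} proved that a bipartite instance always has a popular matching. A single odd cycle is enough to destroy this property. In the triangle on the left of Fig.~\ref{fig:ex}, every matching can be replaced by one that two of the three vertices prefer.

\begin{figure}[h]
\centering
$\begin{array}{ll}
a\ :& b>c\\
b\ :& c>a\\
c\ :& a>b
\end{array}$
\hspace{18mm}
$\begin{array}{ll@{\qquad}ll}
a\ :& a'>b'>c'>b>c & a'\ :& b'>c'>a>b>c\\
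b\ :& a'>b'>c'>c>a & b'\ :& c'>a'>a>b>c\\
c\ :& a'>b'>c'>a>b & c'\ :& a'>b'>a>b>c
\end{array}$
\caption{Left: the {\em cyclic triangle}. Right: an instance built from two cyclic triangles, discussed in Section~\ref{sec:tech}.}
\label{fig:ex}
\end{figure}

Deciding whether a roommates instance has a popular matching is $\NP$-complete~\cite{FKPZ19,GMSZ21}, and Cseh and Kavitha~\cite{CK21} showed that it remains so in complete graphs with an even number of vertices. Simple majority is therefore of limited use for choosing a matching. This leads to the question that we study: {\em how large a majority must be demanded of a challenger so that some matching always survives?} There are two standard ways to measure the strength of a challenger.

\begin{definition}[\cite{McC08,ACC23}]
The {\em unpopularity margin} of a matching $M$ is
\[\mar(M)=\max_N\,\bigl(\phi(N,M)-\phi(M,N)\bigr).\]
The matching $M$ is {\em $k$-stable} if $\phi(N,M)<k$ for every matching $N$.
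\end{definition}

Thus $M$ is popular exactly when $\mar(M)=0$. Aziz, Cs\'aji, and Cseh~\cite{ACC23} proved that a $\gamma n$-stable matching always exists for $\gamma>5/6$, and that its existence is $\NP$-complete to decide for every fixed $0<\gamma<2/3$. They left the range $2/3<\gamma\le 5/6$ open. For the margin, the best general bound that we know of is $2n/3$, which follows directly from Tan's stable partitions~\cite{Tan91}.

We find the exact answer for both measures, and one matching achieves both. Let $\nu(G)$ be the largest number of vertex-disjoint odd cycles in $G$.

\begin{theorem}
\label{thm:main}
Let $G$ be a roommates instance on $n$ vertices and let $\nu=\nu(G)$. A matching $M$ can be computed in polynomial time such that every matching $N$ satisfies:
\begin{enumerate}
\item[(i)] $\phi(N,M)-\phi(M,N)\ \le\ \nu\ \le\ n/3$;
\item[(ii)] $\phi(N,M)\ \le\ (n+\nu)/2\ \le\ 2n/3$;
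\item[(iii)] $\phi(N,M)\ \le\ (4j-3)\,\phi(M,N)+\nu/3^{\,j-1}$ \ for every integer $j\ge1$.
\end{enumerate}
\end{theorem}

For $\nu=0$, part~(i) is G\"ardenfors' theorem. It also shows that his theorem is robust: after adding $k$ arbitrary vertices or edges to a bipartite instance, there is still a matching of margin at most $k$. Part~(ii) settles the whole range left open in~\cite{ACC23}, for complete and incomplete lists, with and without ties.

\begin{corollary}
\label{cor:stable}
For every $\gamma>2/3$, every roommates instance has a $\gamma n$-stable matching, even if preference lists contain ties. Such a matching can be found in polynomial time.
\end{corollary}

The constants $1/3$ and $2/3$ cannot be lowered, and complete preference lists do not help.

\begin{theorem}
\label{thm:tight}
For every $n$ divisible by $3$, there is an instance on the complete graph with $n$ vertices in which every matching $M$ has a challenger $N$ with $\phi(N,M)\ge 2n/3$ and $\phi(N,M)-\phi(M,N)\ge n/3$.
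\end{theorem}

The constant $1/3$ is also the point where the computational complexity changes.

\begin{theorem}
\label{thm:hard}
Fix a rational number $\rho$ with $0\le\rho<1/3$. It is $\NP$-complete to decide whether an instance on a complete graph with $n$ vertices has a matching of margin at most $\rho n$. It is also $\NP$-complete to decide whether a complete instance with odd $n$ has a matching of margin at most~$1$.
\end{theorem}

Margin $0$ can be decided efficiently in complete graphs with odd $n$~\cite{CK21}. The last statement shows that this effect of parity disappears as soon as a defeat by one vote is tolerated.

\subsection{Background and related work}

A matching is {\em stable} if it has no {\em blocking edge}, that is, no edge whose two endpoints prefer each other to their partners. Stable matchings exist in bipartite instances~\cite{GS62}, and they are popular in every instance~\cite{Gar75,Chu00}. Tan~\cite{Tan91} proved that every roommates instance has a {\em stable partition}, a half-integral analogue of a stable matching. The $5/6$ bound of~\cite{ACC23} is based on stable partitions.

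McCutchen~\cite{McC08} introduced the unpopularity margin together with the {\em unpopularity factor}, which is the least $\lambda$ such that $\phi(N,M)\le\lambda\,\phi(M,N)$ for all $N$. He proved that both are $\NP$-hard to minimize when only one side of a bipartite graph votes. For roommates instances, Huang and Kavitha~\cite{HK13} showed that a factor of $O(\log n)$ can always be achieved and that this order is best possible.

Part~(iii) of Theorem~\ref{thm:main} interpolates between our bound on the margin and their bound on the factor. For $j=1$ it is part~(i). For $\nu\ge1$ and $j=\lfloor\log_3\nu\rfloor+2$ the additive term is less than~$1$, so our matching has factor at most $4\lfloor\log_3\nu\rfloor+5$. By the lower bound in~\cite{HK13}, the coefficient $4j-3$ cannot be replaced by one that is $o(j)$. We do not claim that it is optimal for $j\ge2$. We also do not determine the worst-case margin in the presence of ties.

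Existence can be restored in other ways if the output need not be a single matching. Kavitha, Mestre, and Nasre~\cite{KMN11} studied popular lotteries over matchings. Connor et al.~\cite{Con25} showed that every roommates instance has a pair of matchings that is popular when each vertex is represented by its better partner.

\subsection{Techniques}
\label{sec:tech}

The obvious approach is to take a stable partition, discard one vertex from each of its odd cycles, and match the other vertices along the cycles. Every blocking edge then contains a discarded vertex, so each odd cycle adds at most $2$ to the margin. This estimate is tight for that procedure. On the right of Fig.~\ref{fig:ex}, the two triangles form a stable partition. If we keep $(a,b)$ and $(a',b')$, then five of the six vertices prefer $\{(b,c),(b',c'),(a,a')\}$, and the margin is~$4$. Yet this instance has the popular matching $\{(a,a'),(b,b'),(c,c')\}$.

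We apply Tan's theorem to a different graph $\vec G$, in which every edge is replaced by two opposite arcs and every vertex prefers entering arcs to leaving arcs. This graph is not new. It goes back to Kavitha's two-level proposal algorithm~\cite{Kav14} and to the reduction from dominant matchings to stable matchings in~\cite{CK18}. Its non-bipartite form is used in~\cite{Kav18,FKPZ19} to find {\em strongly dominant} matchings when they exist. Cs\'aji~\cite{Csa24} used stable half-matchings in it to obtain popular half-integral matchings of maximum size.

Our contribution is the rounding of such a half-matching and its analysis. From each odd cycle we discard the {\em tail} of an arc. No other tail that stays matched prefers this vertex to its own partner. As a result, the discarded vertex costs only $1$ in a dual certificate of the kind introduced in~\cite{KMN11}. To obtain part~(iii), we repeat the procedure on the discarded vertices, an idea that we take from~\cite{HK13}.

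\paragraph{Organization of the paper.}
Section~\ref{sec:prelims} recalls dual certificates and stable half-matchings. Section~\ref{sec:graph} defines $\vec G$ and the rounding, and Section~\ref{sec:edges} describes how the vertices vote on edges outside the rounded matching. Section~\ref{sec:cert} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:stable}. Section~\ref{sec:lower} proves Theorems~\ref{thm:tight} and~\ref{thm:hard}.

\section{Preliminaries}
\label{sec:prelims}

We write $M(v)$ for the partner of $v$ in $M$, and $M(v)=\mathsf{null}$ if $v$ is unmatched.

\medskip
\noindent{\bf Certificates.}
Fix a matching $M$ and a number $\lambda\ge1$. If $z$ is a neighbor of $v$ or $z=\mathsf{null}$, let
\[
\vote_v(z)=\begin{cases}
1 & \text{if $v$ prefers $z$ to $M(v)$;}\\
0 & \text{if $z=M(v)$;}\\
-\lambda & \text{if $v$ prefers $M(v)$ to $z$.}
\end{cases}
\]
The {\em weight} of an edge $(u,v)$ is $w(u,v)=\vote_u(v)+\vote_v(u)$. It is always at most~$2$, and it is $0$ on the edges of $M$. The next observation is weak duality in the framework of~\cite{KMN11}.

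\begin{observation}
\label{obs:dual}
Suppose that $\alpha\in\mathbb{R}^V$ satisfies $\alpha_u+\alpha_v\ge w(u,v)$ for every edge $(u,v)$, and $\alpha_v\ge\vote_v(\mathsf{null})$ for every vertex $v$. Then every matching $N$ satisfies
\[\phi(N,M)-\lambda\,\phi(M,N)\ \le\ \sum_{v\in V}\alpha_v.\]
\end{observation}

\begin{proof}
The left side equals $\sum_v\vote_v(N(v))$. The two endpoints of an edge $(u,v)\in N$ contribute $w(u,v)\le\alpha_u+\alpha_v$. A vertex $v$ that is unmatched in $N$ contributes $\vote_v(\mathsf{null})\le\alpha_v$. \qed
\end{proof}

\noindent{\bf Stable half-matchings.}
Let $H$ be a graph without loops, possibly with parallel edges, in which every vertex strictly ranks its incident edges. A {\em half-matching} gives each edge $e$ a value $x_e\in\{0,\frac12,1\}$ so that the {\em load} of every vertex, which is the sum of the values on its edges, is at most~$1$. The edges with $x_e>0$ form the {\em support}.

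An edge $e$ is {\em dominated} at its endpoint $v$ if $v$ has load $1$ and ranks each of its support edges at least as high as $e$. The half-matching is {\em stable} if every edge is dominated at one or both of its endpoints. In this language, Tan's theorem on stable partitions reads as follows.

\begin{theorem}[\cite{Tan91}]
\label{thm:tan}
If $H$ has no parallel edges, then it has a stable half-matching, and one can be found in polynomial time.
\end{theorem}

We need the same statement with parallel edges. This extension is known. We include a proof, which uses the gadget of Cechl\'arov\'a and Fleiner~\cite{CF05}.

\begin{lemma}
\label{lem:parallel}
Theorem~\ref{thm:tan} remains true if $H$ has parallel edges.
\end{lemma}

\begin{proof}
Replace each edge $e=(u,v)$ by a new cycle $g_0,\ldots,g_5$ and the edges $(u,g_0)$ and $(v,g_3)$. These two edges take the place of $e$ in the lists of $u$ and $v$. With indices modulo~$6$, each $g_i$ ranks $g_{i+1}$ first and $g_{i-1}$ last. The new graph is simple, so Theorem~\ref{thm:tan} gives a stable half-matching $y$ in it.

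Every $g_i$ has load $1$. Indeed, the edge $(g_{i-1},g_i)$ is either dominated at $g_i$, or it is dominated at $g_{i-1}$ and then has value $1$, as it is the top edge there. The loads of $g_1,g_2,g_4,g_5$ now give
\[p:=y(g_0,g_1)=y(g_2,g_3)\qquad\text{and}\qquad q:=y(g_3,g_4)=y(g_5,g_0).\]
Hence $y(u,g_0)=y(v,g_3)=1-p-q$. Let $x_e$ be this common value. Then $x$ is a half-matching in $H$.

Suppose that $e$ is dominated at neither $u$ nor $v$. Then $(u,g_0)$ is dominated at $g_0$, which forces $q=0$, and $(v,g_3)$ is dominated at $g_3$, which forces $p=0$. So $x_e=1$ and $e$ is dominated at $u$, a contradiction. \qed
\end{proof}

\begin{observation}
\label{obs:cycles}
The edges of value $\frac12$ in a stable half-matching form vertex-disjoint cycles, where two parallel edges count as a cycle of length~$2$. In particular, every vertex has load $0$ or $1$.
\end{observation}

\begin{proof}
These edges form a subgraph of maximum degree at most $2$. Assign each of them to an endpoint at which it is dominated. That endpoint has degree $2$ in the subgraph and the edge is the worse of its two edges, so no vertex receives two edges. A component that is a path has more edges than vertices of degree $2$, so there is no such component. \qed
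\end{proof}

\section{The graph $\vec G$}
\label{sec:graph}

\noindent{\bf An overview.}
We will split $V$ into four sets $L,R,T,U$ and find a matching between $L$ and $R$. The set $T$ will contain one vertex from each of several disjoint odd cycles. All blocking edges will have both endpoints in $R\cup T$. Moreover, both endpoints of an edge inside $L$ will vote against that edge. So the certificate can give the value $-1$ to $L$ and the value $+1$ to $R\cup T$, and these values sum to $|T|$.

\medskip
\noindent{\bf The construction.}
The graph $\vec G$ has vertex set $V$. For each edge $(u,v)$ of $G$ it has two arcs, $u\to v$ and $v\to u$. Each vertex $v$ ranks its arcs as follows:
\begin{itemize}
\item every arc entering $v$ is better than every arc leaving $v$;
\item two entering arcs, or two leaving arcs, are ordered in the way that $v$ orders their other endpoints in $G$.
\end{itemize}
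Directions serve only to define these rankings. Otherwise we treat the two arcs as parallel undirected edges, and cycles need not be directed. Let $x$ be a stable half-matching in $\vec G$, computed by Lemma~\ref{lem:parallel}.

\medskip
\noindent{\bf The rounding.}
By Observation~\ref{obs:cycles}, the support of $x$ consists of isolated arcs of value $1$ and of disjoint cycles. We keep the following arcs.
\begin{itemize}
\item We keep every arc of value $1$.
\item From each even cycle, we keep every second arc.
\item In each odd cycle, we pick any arc and {\em discard its tail}. The remaining vertices of the cycle form a path with an even number of vertices, and we keep the arcs of its perfect matching.
\end{itemize}
The kept arcs are vertex-disjoint, so the corresponding edges of $G$ form a matching $M^*$. Let $L$ be the set of their tails and $R$ the set of their heads. Let $T$ be the set of discarded vertices and $U$ the set of vertices of load $0$. These four sets partition $V$.

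An odd cycle in the support has at least three vertices, so it is also a cycle of $G$. Therefore
\begin{equation}
\label{eq:sizes}
|L|=|R|\qquad\text{and}\qquad |T|\le\nu(G)\le n/3.
\end{equation}

\section{Edges outside the matching}
\label{sec:edges}

The following observation is the reason for discarding a tail.

\begin{observation}
\label{obs:tail}
If $v\in L\cup T\cup U$, then no arc entering $v$ is dominated at $v$.
\end{observation}

\begin{proof}
If $v\in U$, then $v$ has load $0$. If $v\in L\cup T$, then some arc of the support leaves $v$, and $v$ ranks that arc below all entering arcs. \qed
\end{proof}

The next lemma contains everything that we will use about $M^*$.

\begin{lemma}
\label{lem:structure}
Let $u$ and $v$ be adjacent in $G$.
\begin{enumerate}
\item[(a)] If $u\in L$ and $v\in L\cup T$, then $u$ prefers $M^*(u)$ to $v$.
\item[(b)] If $u\in L$, $v\in R$, and $(u,v)\notin M^*$, then $u$ prefers $M^*(u)$ to $v$, or $v$ prefers $M^*(v)$ to $u$.
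\item[(c)] If $u\in U$, then $v\in R$ and $v$ prefers $M^*(v)$ to $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
In all three cases $(u,v)\notin M^*$. Consider the arc $u\to v$, which is dominated at $u$ or at $v$.

Suppose that it is dominated at $u$. Then $u\notin U$, so we are in case (a) or (b) and $u\in L$. The kept arc $u\to M^*(u)$ is in the support, so $u$ ranks it above $u\to v$. Both arcs leave $u$, and hence $u$ prefers $M^*(u)$ to $v$.

Suppose that it is dominated at $v$. Then $v\in R$ by Observation~\ref{obs:tail}, so we are in case (b) or (c). The kept arc $M^*(v)\to v$ is in the support, so $v$ ranks it above $u\to v$. Both arcs enter $v$, and hence $v$ prefers $M^*(v)$ to $u$.

Case (a) allows only the first alternative, case (c) allows only the second, and either alternative proves (b). \qed
\end{proof}

\section{The matching and its certificate}
\label{sec:cert}

We build the matching of Theorem~\ref{thm:main} in rounds. Let $T_0=V$. In round $i\ge1$, apply the procedure of Section~\ref{sec:graph} to the subgraph of $G$ induced by $T_{i-1}$, with the preference lists restricted to $T_{i-1}$. This gives a matching $M_i$ and a partition of $T_{i-1}$ into sets $L_i,R_i,T_i,U_i$. By~\eqref{eq:sizes}, we have $|T_1|\le\nu$ and $|T_i|\le|T_{i-1}|/3$. Thus
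\begin{equation}
\label{eq:decay}
|T_j|\le\nu/3^{\,j-1}\qquad\text{for all } j\ge1.
\end{equation}
After at most $\log_3n+1$ rounds no vertices are left, and we take all later sets to be empty. The output is
\[M=M_1\cup M_2\cup\cdots,\]
which is computed in polynomial time. A vertex of $L_i\cup R_i$ has the same partner in $M$ as in $M_i$, and a vertex of $U_i$ is unmatched in $M$. So Lemma~\ref{lem:structure} applies to round $i$ with $M$ in place of $M^*$.

\medskip
\noindent{\bf The certificate.}
Fix an integer $j\ge1$, let $\lambda=4j-3$, and define votes and weights with respect to $M$ and this $\lambda$. For $1\le i\le j$, let $b_i=2(j-i)+1$. Note that
\[1=b_j\le b_i\le b_1=2j-1\le\lambda.\]
The sets $L_i,R_i,U_i$ for $1\le i\le j$, together with $T_j$, partition $V$. Define
\[
\alpha_v=\begin{cases}
-b_i & \text{if } v\in L_i;\\
b_i & \text{if } v\in R_i;\\
0 & \text{if } v\in U_i;\\
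1 & \text{if } v\in T_j.
\end{cases}
\]
Since $|L_i|=|R_i|$ for each $i$, we have $\sum_v\alpha_v=|T_j|$. The two claims below verify the conditions of Observation~\ref{obs:dual}.

\begin{new-claim}
\label{claim:vertex}
Every vertex $v$ satisfies $\alpha_v\ge\vote_v(\mathsf{null})$.
\end{new-claim}

\begin{proof}
If $v\in L_i$ for some $i\le j$, then $v$ is matched, so $\vote_v(\mathsf{null})=-\lambda\le-b_i$. For every other vertex, $\vote_v(\mathsf{null})\le0\le\alpha_v$. \qed
\end{proof}

\begin{new-claim}
\label{claim:edge}
Every edge $(u,v)$ satisfies $\alpha_u+\alpha_v\ge w(u,v)$.
\end{new-claim}

\begin{proof}
If $u,v\in T_j$, then $\alpha_u+\alpha_v=2\ge w(u,v)$. Otherwise, let $i\le j$ be the first round in which an endpoint is not discarded. Both endpoints lie in $T_{i-1}$, and at most one lies in $T_i$.

We first note that
\begin{equation}
\label{eq:deeper}
\alpha_z\ge2-b_i\qquad\text{for every } z\in T_i.
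\end{equation}
For $i=j$ both sides equal $1$. For $i<j$, the smallest value that $\alpha$ can take on $T_i$ is $-b_{i+1}=2-b_i$.

Up to exchanging $u$ and $v$, one of the following cases occurs.
\begin{itemize}
\item[(1)] $u\in U_i$. By Lemma~\ref{lem:structure}(c), $v\in R_i$ and $\vote_v(u)=-\lambda$. So $w(u,v)\le1-\lambda\le0<b_i=\alpha_u+\alpha_v$.

\item[(2)] $u,v\in L_i$. By Lemma~\ref{lem:structure}(a), applied in both directions, $w(u,v)=-2\lambda\le-2b_i=\alpha_u+\alpha_v$.

\item[(3)] $u\in L_i$ and $v\in R_i$. Here $\alpha_u+\alpha_v=0$. If $(u,v)\in M$, then $w(u,v)=0$. Otherwise $w(u,v)\le1-\lambda\le0$ by Lemma~\ref{lem:structure}(b).

\item[(4)] $u\in L_i$ and $v\in T_i$. By Lemma~\ref{lem:structure}(a), $w(u,v)\le1-\lambda=4-4j$. By~\eqref{eq:deeper},
\[\alpha_u+\alpha_v\ge2-2b_i\ge2-2(2j-1)=4-4j.\]

\item[(5)] $u,v\in R_i$. Here $\alpha_u+\alpha_v=2b_i\ge2\ge w(u,v)$.

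\item[(6)] $u\in R_i$ and $v\in T_i$. By~\eqref{eq:deeper}, $\alpha_u+\alpha_v\ge2\ge w(u,v)$. \qed
\end{itemize}
\end{proof}

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}.}
By Observation~\ref{obs:dual}, the two claims, and~\eqref{eq:decay}, every matching $N$ satisfies
\[\phi(N,M)-(4j-3)\,\phi(M,N)\ \le\ |T_j|\ \le\ \nu/3^{\,j-1}.\]
The matching $M$ does not depend on $j$, so this is part~(iii). Taking $j=1$ and using $\nu\le n/3$ gives part~(i). Adding the inequality $\phi(N,M)+\phi(M,N)\le n$ to part~(i) gives $2\phi(N,M)\le n+\nu$, which is part~(ii). \qed

\medskip
\noindent{\bf Proof of Corollary~\ref{cor:stable}.}
Break all ties arbitrarily and let $M$ be the matching of Theorem~\ref{thm:main} for the resulting strict instance. A vertex that strictly prefers $N$ to $M$ in the original instance still does so after the ties are broken. By part~(ii), there are at most $2n/3<\gamma n$ such vertices. \qed

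\medskip
\noindent{\em Remark.}
By Lemma~\ref{lem:structure}(c), no two unmatched vertices are adjacent, so $M$ is perfect when $G$ is complete and $n$ is even. Lemma~\ref{lem:structure} also shows that no vertex of $L_1\cup U_1$ is on a blocking edge. This set has at least $(n-\nu)/2\ge n/3$ vertices.

\section{Lower bounds}
\label{sec:lower}

Both lower bounds use the same gadget. A {\em triangle gadget} consists of three vertices $a,b,c$ whose lists begin as on the left of Fig.~\ref{fig:ex} and continue with all other vertices of the instance in an arbitrary order.

\begin{observation}
\label{obs:triangle}
For every matching $M$, a triangle gadget contains an edge that blocks $M$.
\end{observation}

\begin{proof}
If $M$ has no edge inside the gadget, then each of the three edges blocks $M$. Otherwise we may assume by symmetry that $(a,b)\in M$. Then $b$ prefers $c$ to $a$, and $c$ prefers $b$ to being unmatched or matched outside the gadget. So $(b,c)$ blocks $M$. \qed
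\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:tight}.}
Take the complete instance formed by $n/3$ triangle gadgets. Given $M$, let $N$ consist of one blocking edge from each gadget. All $2n/3$ endpoints of these edges prefer $N$, so at most $n/3$ vertices prefer $M$. \qed

\medskip

For Theorem~\ref{thm:hard}, we reduce from the following result of Cseh and Kavitha.

\begin{theorem}[\cite{CK21}]
\label{thm:ck}
It is $\NP$-complete to decide whether an instance on a complete graph with an even number of vertices has a popular matching.
\end{theorem}

Let $G_0$ be such an instance, on $n_0$ vertices. For $k\ge0$, let $G_k$ be the complete instance on $n_0+3k$ vertices obtained by adding $k$ triangle gadgets. Each vertex of $G_0$ appends the new vertices to the end of its list.

\begin{lemma}
\label{lem:pad}
The instance $G_k$ has a matching of margin at most $k$ if and only if $G_0$ has a popular matching.
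\end{lemma}

\begin{proof}
Let $M_0$ be popular in $G_0$. It is perfect, since otherwise we could add an edge to it and obtain a more popular matching. Let $M$ consist of $M_0$ and the edge $(a,b)$ of each gadget. Consider any matching $N$ in $G_k$, and let $N_0$ be the set of its edges inside $G_0$.

A vertex of $G_0$ that $N_0$ does not cover prefers $M$ to $N$, and it also prefers $M_0$ to $N_0$. So the vertices of $G_0$ vote between $N$ and $M$ exactly as they do between $N_0$ and $M_0$. Their contribution to $\phi(N,M)-\phi(M,N)$ is therefore at most~$0$. In each gadget, $a$ has its top choice in $M$. Either $(a,b)\in N$, and then $a$ and $b$ abstain, or $a$ votes for $M$. In both cases the gadget contributes at most~$1$. Hence $\mar(M)\le k$.

Conversely, suppose that $G_0$ has no popular matching. Let $M$ be any matching in $G_k$, and let $M_0$ be the set of its edges inside $G_0$. We choose a matching $N_0$ in $G_0$ as follows.
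\begin{itemize}
\item If $M_0$ is perfect in $G_0$, let $N_0$ be a matching that is more popular than $M_0$.
\item Otherwise $M_0$ misses a positive even number of vertices of $G_0$. Let $N_0$ extend $M_0$ by pairing them up. All these vertices prefer $N_0$ to $M$, and the other vertices of $G_0$ abstain.
\end{itemize}
Let $N$ consist of $N_0$ and one blocking edge from each gadget, as given by Observation~\ref{obs:triangle}. The vertices of $G_0$ contribute at least $1$ to $\phi(N,M)-\phi(M,N)$, and each gadget contributes at least $2-1=1$. Hence $\mar(M)\ge k+1$. \qed
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:hard}.}
Let $\lambda=1$. Then $\phi(N,M)-\phi(M,N)$ is the constant $\sum_v\vote_v(\mathsf{null})$ plus a sum of weights over the edges of $N$, where $(u,v)$ has weight $w(u,v)-\vote_u(\mathsf{null})-\vote_v(\mathsf{null})$. So $\mar(M)$ can be computed by a maximum weight matching algorithm, and both problems are in $\NP$.

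For the first problem, set $k=\lfloor\rho n_0/(1-3\rho)\rfloor$ and $n=n_0+3k$. Then $k=O(n_0)$ and
\[k(1-3\rho)\ \le\ \rho n_0\ <\ (k+1)(1-3\rho).\]
Adding $3\rho k$ throughout gives $k\le\rho n<k+1$. Margins are integers, so a matching in $G_k$ has margin at most $\rho n$ exactly when it has margin at most $k$. Hardness now follows from Lemma~\ref{lem:pad} and Theorem~\ref{thm:ck}. For the second problem, take $k=1$, so that $n=n_0+3$ is odd. \qed

\end{document}
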